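\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\bu}{\underline{u}}
\newcommand{\bL}{\underline{L}}
\newcommand{\bE}{\underline{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Monotone Conformal Energy on Schwarzschild Space]
{A Monotone Conformal Energy and Uniform Decay of Local Energy
on Schwarzschild Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Blue--Sterbenz
conformal energy estimate for the inhomogeneous wave equation on the
Schwarzschild exterior. On each spherical harmonic we add to the
conformal multiplier a Lorentz boost folded at the peak of the
potential. The resulting energy is coercive and non-increasing. No
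preliminary space-time estimate, localization inside the light cone,
or iteration in time is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the decay of scalar waves outside a Schwarzschild
black hole of mass $M>0$. The background is
$\RR\times(2M,\infty)\times\mathbb{S}^2$ with the metric:
\[
  g \ = \ -\mu\,dt^2+\mu^{-1}dr^2+r^2d\omega^2 \ ,
  \qquad \mu \ = \ 1-\frac{2M}{r} \ ,
\]
and the equation is $\Box_g\phi=G$.

In Minkowski space, Morawetz \cite{M} obtained decay of local energy
from a single identity: the conformal energy of a free wave is
positive and conserved. When $M>0$ that identity acquires a term of
the wrong sign around the photon sphere $r=3M$. Blue and Sterbenz
\cite{BSt} showed that the conformal energy is bounded nonetheless,
at the price of one angular derivative. Our purpose is to prove
their theorem in the way one proves the flat one, by exhibiting a
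positive quantity which does not increase.

The statement uses the tortoise coordinate $r^*=r+2M\ln(r-2M)$ and
the notation:
\[
  \bu=t+r^* , \quad u=t-r^* , \quad
  L=\partial_t+\partial_{r^*} , \quad
  \bL=\partial_t-\partial_{r^*} , \quad
  D=\sqrt{1-\Delta_{sph}} \ .
\]
Here $\Delta_{sph}$ and $\nabla_\omega$ are the Laplacian and the
gradient of the unit sphere. The conformal energy is:
\begin{multline*}
  \bE[\phi](t) \ = \ \int_{\{t\}\times\RR\times\mathbb{S}^2}
  \Big( (1+\bu^2)\big(L(r\phi)\big)^2+(1+u^2)\big(\bL(r\phi)\big)^2\\
  +(1+\bu^2+u^2)\,\mu\Big[\frac{1}{r^2}|\nabla_\omega(r\phi)|^2
  +\frac{M}{r^3}(r\phi)^2\Big]\Big)\,dr^*d\omega \ .
\end{multline*}

\begin{thm}[Uniform Local Energy Decay, Blue--Sterbenz]\label{main}
Let $\phi$ be smooth and compactly supported on each slice
$t=const.$, and let $\Box_g\phi=G$. Then for $t\geqslant0$:
\begin{multline}\label{main_est}
  \bE[\phi](t) \ \lesssim \
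  \Big(\int_0^t\lp{(1+|\bu|+|u|)\,\mu r\,DG(s)}{L^2(dr^*d\omega)}\,ds\Big)^2\\
  +\int_{\{0\}\times\RR\times\mathbb{S}^2}\big(1+(r^*)^2\big)
  \Big(|\nabla_{t,r^*}D(r\phi)|^2\\
  +\mu\Big[\frac{1}{r^2}|\nabla_\omega D(r\phi)|^2
  +\frac{M}{r^3}\big(D(r\phi)\big)^2\Big]\Big)\,dr^*d\omega \ ,
\end{multline}
with an implicit constant depending only on $M$.
\end{thm}

Negative times follow by reflection. We take all functions real
valued, since real and imaginary parts can be treated separately.

\begin{rem}
Here is the idea. Each spherical harmonic solves a 1-D wave equation
with a potential barrier, whose peak we place at $x=0$. The bad term
in the conformal identity carries a factor of $t$, so one wants to
dominate it by using $t$ times a radial multiplier $f(x)\partial_x$,
where $f$ is a smoothed multiple of $\sgn(x)$. This causes two
difficulties. An error appears when $\partial_t$ falls on the factor
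$t$, and the associated energy grows like $t$ along the light cone.

Both disappear if one uses instead:
\begin{equation}\label{boost}
  F(x)\,\partial_t+t f(x)\,\partial_x \ , \qquad F'=f \ .
\end{equation}
This is a smoothed multiple of the folded boost
$\sgn(x)(x\partial_t+t\partial_x)$. With the right lower order
terms, the new component $F\partial_t$ cancels the error exactly. It
also turns the weight $t$ into the weights $\bu$ and $u$, so that the
energy of \eqref{boost} is at most a constant times the geometric
mean of the ordinary and conformal energies. A large multiple of it
can therefore be included in a positive energy.
\end{rem}

\begin{rem}
The earlier proofs known to us have two stages. One first proves an
integrated local energy decay estimate, and then localizes it in
order to recover the factor of $t$. In \cite{BSt} the multiplier is
cut off inside the light cone, and the resulting errors are absorbed
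by splitting the time axis at a frequency dependent point. Blue and
Soffer \cite{BSo2} combine this with phase space analysis and lose
only $\varepsilon$ angular derivatives, a refinement we do not
pursue. The independent work of Dafermos and Rodnianski \cite{DR1}
iterates over dyadic time intervals. The $r^p$ method \cite{DR2} and
the conformal estimates of Oliver and Sterbenz \cite{OS} apply to far
more general backgrounds, and take the first stage as an input. The
shortest proof of that stage known to us is due to Holzegel,
Mavrogiannis and Velozo Ruiz \cite{HMV}. It treats the spherical
mean separately and rests on the positivity of explicit polynomials
of degrees six and seven. The argument below has no second stage,
treats all harmonics alike, and needs no such verification.

Several ingredients are borrowed. The reduction to a uniform family
of 1-D estimates, the form of the hypotheses on the potential, and
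the use of an uncertainty principle at its peak follow \cite{BSt}.
Radial multipliers of this type were brought to Schwarzschild space
in \cite{LS,BSo1}. The good sign of the trapping term outside a
compact set was observed in \cite{DR1,BSo2}. Our weight $f$, and the
substitution $w=\sqrt{f'}\,\psi$ in Step 2, are an unsmoothed form
of the virial argument of Kowalczyk, Martel and Mu\~noz
\cite{KMM1,KMM2}. What we have not seen elsewhere is the use of
\eqref{boost} to make the conformal energy monotone. No result from
these papers is assumed.
\end{rem}

\section{The One Dimensional Setup}

Consider on $\RR\times\RR$ the equation:
\begin{equation}\label{1d}
  -\psi_{tt}+\psi_{xx}-Q(x)\psi \ = \ H \ ,
\end{equation}
with a smooth potential $Q\geqslant0$. The densities of energy,
momentum and conformal energy are:
\[
  e=\tfrac12(\psi_t^2+\psi_x^2+Q\psi^2) \ ,\qquad
  p=\psi_t\psi_x \ ,\qquad
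  k=(t^2+x^2)e+2txp \ .
\]
Note that $|p|\leqslant e$, and that:
\begin{equation}\label{k_null}
  k \ = \ \tfrac14(t+x)^2(\psi_t+\psi_x)^2
  +\tfrac14(t-x)^2(\psi_t-\psi_x)^2+\tfrac12(t^2+x^2)Q\psi^2 \ .
\end{equation}
We set $E(t)=\int e\,dx$ and $K(t)=\int k\,dx$. When $H=0$, direct
differentiation gives:
\begin{subequations}\label{laws}
\begin{align}
  \partial_t e \ &= \ \partial_x p \ ,\label{law_e}\\
  \partial_t p \ &= \ \partial_x(e-Q\psi^2)+\tfrac12Q'\psi^2 \ ,
  \label{law_p}\\
  \partial_t(\psi\psi_t) \ &= \ \partial_x(\psi\psi_x)
  +\psi_t^2-\psi_x^2-Q\psi^2 \ .\label{law_l}
\end{align}
\end{subequations}
In the next section we use these three identities to prove:

\begin{thm}[1-D Conformal Estimate for a Potential Barrier]\label{thm_1d}
Suppose that for some constants $\Lambda\geqslant1$, $C\geqslant1$
and $R\geqslant2$ the potential satisfies:
\begin{align}
  &Q\geqslant0 \ ,\quad xQ'\leqslant0 \ , &&x\in\RR \ ,
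  &&\text{(Repulsion)}\label{h1}\\
  &C^{-1}\leqslant Q\leqslant C\Lambda^2 \ , &&|x|\leqslant R \ ,
  &&\text{(Size)}\label{h2}\\
  &\Lambda^2x^2\leqslant-CxQ' \ , &&|x|\leqslant R \ ,
  &&\text{(Non-degenerate Peak)}\label{h3}\\
  &2Q+xQ'\leqslant0 \ , &&|x|\geqslant R \ .
  &&\text{(Compact Trapping)}\label{h4}
\end{align}
Define a norm on Cauchy data at time $t$ by
$\lp{\psi}{t}^2=K(t)+\Lambda^2E(t)$. Then every smooth solution of
\eqref{1d} with $\psi(0,\cdot)$ compactly supported obeys, for
$t\geqslant0$:
\begin{equation}\label{est_1d}
  \lp{\psi}{t} \ \lesssim \ \lp{\psi}{0}
  +\int_0^t\lp{(\Lambda+s+|x|)H(s)}{L^2(dx)}\,ds \ .
\end{equation}
The implicit constant depends only on $C$ and $R$.
\end{thm}

\subsection{Application to Schwarzschild Space}
We first deduce Theorem \ref{main}. Let $\{Y_j\}$ be a real
orthonormal basis of spherical harmonics, with
$-\Delta_{sph}Y_j=\lambda_j^2Y_j$, and expand $r\phi=\sum\psi_jY_j$
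and $\mu rG=\sum H_jY_j$. Since:
\[
  \mu r\,\Box_g\phi \ = \ \Big(-\partial_t^2+\partial_{r^*}^2
  +\frac{\mu}{r^2}\Delta_{sph}-\frac{2M\mu}{r^3}\Big)(r\phi) \ ,
\]
each pair $(\psi_j,H_j)$ solves \eqref{1d} in the variables
$(t,r^*)$ with the potential $Q_{\lambda_j}$, where:
\[
  Q_\lambda \ = \ \lambda^2V_2+2MV_3 \ ,\qquad V_n \ = \ \mu r^{-n} \ .
\]

\begin{lem}\label{lem_pot}
For each $\lambda\geqslant0$ there is an
$r_\lambda\in[\frac83M,3M]$ such that $Q_\lambda$, as a function of
$x=r^*-r^*(r_\lambda)$, satisfies \eqref{h1}--\eqref{h4} with
$\Lambda=\sqrt{1+\lambda^2}$ and with $C,R$ depending only on $M$.
\end{lem}

\begin{proof}
From $dr/dr^*=\mu$ we get $V_n'=-r^{-2}\big(nr-2(n+1)M\big)V_n$, and
so:
\[
  Q_\lambda' \ = \ -\frac{\mu}{r^4}\,h \ ,\qquad
  h \ = \ 2\lambda^2(r-3M)+2M\Big(3-\frac{8M}{r}\Big) \ .
\]
The function $h$ is strictly increasing in $r$, and
$h(\frac83M)\leqslant0<h(3M)$. Let $r_\lambda$ be its zero. Then
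\eqref{h1} holds, and $x-r^*$ is bounded uniformly in $\lambda$.

For \eqref{h4} we write, with $n=2,3$:
\[
  2V_n+xV_n' \ = \ -r^{-2}V_n\cdot
  \big[\,x\big(nr-2(n+1)M\big)-2r^2\,\big] \ .
\]
As $x\to-\infty$ we have $r\to2M$, and the coefficient of $x$ in the
bracket tends to $-2M$. As $x\to+\infty$ we have
$x=r+2M\ln r+O(1)$, and the bracket is $(n-2)r^2+2nMr\ln r+O(r)$. So
the bracket tends to $+\infty$ at both ends, uniformly in $\lambda$.
This gives \eqref{h4} for some $R=R(M)\geqslant2$.

Finally, $|x|\leqslant R$ confines $r$ to a compact subset of
$(2M,\infty)$ which is independent of $\lambda$. On that set both
$Q_\lambda$ and $dh/dx=\mu(2\lambda^2+16M^2r^{-2})$ are comparable
to $\Lambda^2$. Since $h$ vanishes at $x=0$, we obtain \eqref{h2}
and \eqref{h3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A bounded translation of $r^*$ changes the weights in
\eqref{main_est} by bounded factors only. By \eqref{k_null} and
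Parseval's identity, $\bE[\phi](t)$ is therefore comparable to
$\sum_j(K_j+E_j)(t)$, and the data term in \eqref{main_est} is
comparable to $\sum_j\Lambda_j^2(K_j+E_j)(0)$. Lemma \ref{lem_pot}
and \eqref{est_1d} give, uniformly in $j$:
\[
  (K_j+E_j)^{\frac12}(t) \ \lesssim \ \Lambda_j(K_j+E_j)^{\frac12}(0)
  +\int_0^t\lp{(1+|\bu|+|u|)\Lambda_jH_j(s)}{L^2(dr^*)}\,ds \ .
\]
Now take the $\ell^2$ norm in $j$, move it inside the integral by
Minkowski's inequality, and recall that $DY_j=\Lambda_jY_j$.
\end{proof}

\section{Proof of the One Dimensional Estimate}

In Steps 1--3 we let $\psi$ be a free wave, meaning a solution of
\eqref{1d} with $H=0$ and smooth compactly supported data, and we take
$t\geqslant0$. We define the energy $S$ of the folded boost, show
that its decrease pays for the increase of $K$, and bound its size.
Step 4 restores the source. All constants depend only on $C$ and $R$.

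\subsection*{Step 1: The identities}
From \eqref{law_e}--\eqref{law_p} and integration by parts we have
the classical formulas:
\begin{equation}\label{dK}
  \frac{dE}{dt} \ = \ 0 \ ,\qquad
  \frac{dK}{dt} \ = \ t\int(2Q+xQ')\,\psi^2\,dx \ .
\end{equation}
Fix $\epsilon=1/(24C)$ and put:
\[
  f(x)=\int_0^xe^{-2\epsilon|y|}\,dy \ ,\qquad
  F(x)=\int_0^xf(y)\,dy \ .
\]
The function $f'$ is Lipschitz, with $f''=-2\epsilon\sgn(x)f'$.
Define $S=J+tP$, where:
\[
  J=\int\big(Fe-\tfrac14f'\psi^2\big)\,dx \ ,\qquad
  P=\int\big(fp+\tfrac12f'\psi\psi_t\big)\,dx \ .
\]
By \eqref{law_e} we have $dJ/dt=-P$, and hence $dS/dt=t\,dP/dt$.
When $dP/dt$ is computed from \eqref{law_p}--\eqref{law_l}, the
terms $f'\psi_t^2$ and $f'Q\psi^2$ cancel. What remains is:
\begin{equation}\label{dS}
  \frac{dS}{dt} \ = \ -tB \ ,\qquad
  B \ = \ \int\big(f'\psi_x^2+\tfrac12f''\psi\psi_x
  -\tfrac12fQ'\psi^2\big)\,dx \ .
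\end{equation}

\subsection*{Step 2: Monotonicity}
Fix a time, and set:
\[
  w=\sqrt{f'}\,\psi \ ,\qquad
  I=\int_{-R}^R\big(w_x^2+\Lambda^2x^2w^2\big)\,dx \ .
\]
The first two terms in the integrand of $B$ add up to:
\[
  f'\psi_x\big(\psi_x-\epsilon\sgn(x)\psi\big)
  \ = \ \big(w_x+\epsilon\sgn(x)w\big)\,w_x \ ,
\]
whose integral is $\int w_x^2\,dx-\epsilon w(0)^2$. For the third
term, note that $f$ has the sign of $x$ and that $|f|\geqslant|x|f'$.
So \eqref{h1} gives $-fQ'\psi^2\geqslant-xQ'w^2\geqslant0$.
Using \eqref{h3} we conclude that:
\begin{equation}\label{B_low}
  B \ \geqslant \ \frac{1}{2C}\,I-\epsilon\,w(0)^2 \ .
\end{equation}

Next we claim the uncertainty principle:
\begin{equation}\label{unc}
  w(0)^2\leqslant6I \ ,\qquad
  \Lambda\int_{-R}^Rw^2\,dx\leqslant13\,I \ .
\end{equation}
Let $\delta=\Lambda^{-1/2}\leqslant1$. For
$|x|\leqslant\delta\leqslant y\leqslant2\delta$ we have
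$1\leqslant\delta^2\Lambda^2y^2$, so the Cauchy--Schwarz inequality
gives:
\[
  w(x)^2 \ \leqslant \ 2w(y)^2+2\Big(\int_x^yw_x\Big)^2
  \ \leqslant \ 2\delta^2\Lambda^2y^2w(y)^2+6\delta\int_{-R}^Rw_x^2 \ .
\]
Averaging over $y\in[\delta,2\delta]$ yields $w^2\leqslant6\delta I$
on $[-\delta,\delta]$. This proves the first bound in \eqref{unc},
and also $\Lambda\int_{-\delta}^\delta w^2\leqslant12I$. The second
bound follows because $\Lambda\leqslant\Lambda^2x^2$ for
$|x|\geqslant\delta$.

By \eqref{B_low}, \eqref{unc} and the choice of $\epsilon$ we have
$I\leqslant4CB$. Hence, by \eqref{h1}, \eqref{h2}, \eqref{h4} and
\eqref{unc} again:
\[
  \int(2Q+xQ')\,\psi^2\,dx \ \leqslant \
  2C\Lambda^2\exp(2\epsilon R)\int_{-R}^Rw^2\,dx
  \ \leqslant \ a\Lambda B \ ,
\]
where $a=104\,C^2\exp(2\epsilon R)$. In view of \eqref{dK} and
\eqref{dS}, this says that:
\begin{equation}\label{mono}
  \frac{d}{dt}\big(K+a\Lambda S\big) \ \leqslant \ 0 \ .
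\end{equation}

\subsection*{Step 3: Coercivity}
We now show that for some constant $b$:
\begin{equation}\label{S_bound}
  |S| \ \leqslant \ b\,E^{\frac12}(E+K)^{\frac12} \ .
\end{equation}
To do so, regroup the definition of $S$ as:
\[
  S \ = \ \int\Big(f\cdot(xe+tp)+(F-xf)\,e
  -\tfrac14f'\psi^2+\tfrac12tf'\psi\psi_t\Big)\,dx \ .
\]
The functions $f$ and $F-xf=-\int_0^xyf'(y)\,dy$ are bounded, and:
\[
  (xe+tp)^2 \ = \ ek-t^2(e^2-p^2) \ \leqslant \ ek \ .
\]
So the first two terms contribute $O(E^{\frac12}K^{\frac12}+E)$. For
the last two we use the pointwise bounds:
\[
  \psi(x)^2 \ \lesssim \ (1+|x|)E \ ,\qquad
  t^2\psi_t^2 \ \leqslant \ 4k+4x^2e \ .
\]
The first comes from averaging
$\psi(x)^2\leqslant2\psi(y)^2+2|x-y|\int\psi_x^2$ over $y\in[0,1]$,
where $Q\geqslant C^{-1}$. The second comes from
$\psi_t^2\leqslant2e$ and $(t-|x|)^2e\leqslant k$. Since $f'$ decays
exponentially, these imply:
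\[
  \int f'\psi^2\,dx \ \lesssim \ E \ ,\qquad
  \int f't^2\psi_t^2\,dx \ \lesssim \ E+K \ ,
\]
and the Cauchy--Schwarz inequality completes the proof of
\eqref{S_bound}.

Set $c=1+a^2b^2$, and define the modified conformal energy:
\[
  \mathcal{E} \ = \ K+a\Lambda S+c\Lambda^2E \ .
\]
It is non-increasing by \eqref{dK} and \eqref{mono}. It is comparable
to $\lp{\psi}{t}^2$, because \eqref{S_bound} gives:
\[
  a\Lambda|S| \ \leqslant \ \tfrac12(E+K)+\tfrac12a^2b^2\Lambda^2E
  \ \leqslant \ \tfrac12\big(K+c\Lambda^2E\big) \ .
\]
Therefore every free wave satisfies:
\begin{equation}\label{free}
  \lp{\psi}{t} \ \lesssim \ \lp{\psi}{s} \ ,\qquad
  0\leqslant s\leqslant t \ .
\end{equation}

\subsection*{Step 4: The source term}
Let $\psi$ be as in Theorem \ref{thm_1d}. We may assume that
$\psi_t(0,\cdot)$ and $H$ are supported in a bounded range of
$x$.\footnote{Otherwise multiply both by a smooth compactly supported
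function of $x$ with values in $[0,1]$ which equals $1$ on $[-n,n]$.
This does not increase the right hand side of \eqref{est_1d}, and by
finite speed of propagation it does not change the solution where
$|x|<n-t$. Then let $n\to\infty$.}
By Duhamel's formula:
\[
  \psi \ = \ \psi^{hom}+\int_0^t\psi^{(s)}\,ds \ ,
\]
and likewise for $\psi_t$. Here $\psi^{hom}$ is the free wave with the
same initial data as $\psi$, and $\psi^{(s)}$ is the free wave with
data $(0,-H(s))$ at time $s$. From the definitions of $K$ and $E$:
\[
  \lp{\psi^{(s)}}{s}^2 \ = \
  \tfrac12\int(s^2+x^2+\Lambda^2)\,H(s)^2\,dx \ .
\]
The triangle inequality and \eqref{free} now give \eqref{est_1d}.
This proves Theorem \ref{thm_1d}, and with it Theorem \ref{main}.
\qed

\end{document}
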